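\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The stopping theorem at arbitrary random times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary random time $\rho$, we construct all square integrable martingales such that $\E[M_\infty\mid\F_\rho]=M_\rho$. We compare, with optimal constants, a weighted norm of the error in this identity with the distance from $M$ to the set of solutions. For honest times the two coincide, and all uniformly integrable solutions are obtained in closed form. We also answer a question of Nikeghbali and Yor on the characterization of stopping times.
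\end{abstract}
\maketitle

\section{Introduction}

Let $(\Omega,\F,(\F_t),\PP)$ satisfy the usual conditions. When $\rho$ is a stopping time, Doob's theorem gives, for each uniformly integrable martingale $M$,
\begin{equation}\label{mean}
\E[M_\rho]=\E[M_0]
\end{equation}
and more precisely
\begin{equation}\label{KM}
\E[M_\infty\mid\F_\rho]=M_\rho .
\end{equation}
Equation \eqref{KM} keeps a meaning for any random time, $\F_\rho$ being the $\sigma$-field generated by the values at $\rho$ of the optional processes. Since last passage times, times of extrema and default times are usually not stopping times, one is led to the following problem (see \cite{Nik} and \cite[Remark 4.39]{essay}):
\begin{itemize}
\item Given any random time $\rho$, find all the martingales which satisfy \eqref{KM}, and measure the failure of \eqref{KM} for the others.
\end{itemize}

The closest earlier results are these.
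\begin{enumerate}
\item An $\F_\infty$ measurable time for which every bounded martingale satisfies \eqref{KM} is a stopping time (Knight and Maisonneuve \cite{KM}). This is false for \eqref{mean} (Williams \cite{Wil}, Nikeghbali and Yor \cite{NY}).
\item For ends of predictable sets which avoid stopping times, Az\'ema and Yor \cite{AY} showed that the martingales vanishing at $\rho$ are solutions. Az\'ema, Jeulin, Knight and Yor \cite{AJKY} solved \eqref{KM} for these times in the Brownian filtration.
\item Nikeghbali \cite{Nik} solved \eqref{mean} for every random time. In a general filtration, he gave two criteria for \eqref{KM} (\cite[Theorem 4.5 and Proposition 4.11]{Nik}) under two hypotheses: $\rho$ is honest, and $\rho$ avoids stopping times.
\end{enumerate}

The second hypothesis is a real restriction even among honest times: in the filtration of a compound Poisson process, no finite honest time satisfies it (\cite{ACJ}). We shall remove both hypotheses. Besides a criterion, which tests a given martingale, we give a construction which produces the solutions.

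Our method makes no use of enlargement formulae, which are not available after a general random time. It rests on a two-sided $L^2$ inequality for the variables $h_\rho-\int_0^\infty h_s\,dA_s$, where $h$ is optional and $A$ is the dual optional projection of $\one_{\{\rho\le t\}}$. The constants depend on a number $\eps(\rho)\in[0,1]$ which vanishes exactly for honest times. For instance, let $\rho$ be $\F_\infty$ measurable with $\eps=\eps(\rho)\le 1/2$, and let $d(M)$ be the $L^2$ distance from $M$ to the solutions of \eqref{KM}. With $\beta=2\sqrt{\eps(1-\eps)}$, we obtain
\begin{equation}\label{intro}
(1-\beta)\,d(M)^2\le
\E\left[\frac{\big(\E[M_\infty\mid\F_\rho]-M_\rho\big)^2}{1-\Delta A_\rho}\right]
\le(1+\beta)\,d(M)^2 .
\end{equation}
The upper bound holds with the constant $2$ for every random time.

For honest times, the variables $h_\rho-\int_0^\infty h_s\,dA_s$ are terminal values of martingales of the enlarged filtration. As such they appear in the representation theorems of \cite{AJKY} and, without the avoidance hypothesis, of \cite{CDV,CA}; our inequality then reduces to the isometry formula for these martingales. To our knowledge it is new for other times. The paper is arranged as follows.

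\noindent In Section 2, we fix the notation and define $\eps(\rho)$.

\noindent In Section 3, we treat \eqref{KM} for an arbitrary random time. After a criterion in $\mathcal H^1$ (Theorem \ref{criterion}), we prove our main result, Theorem \ref{main}. It contains \eqref{intro} and gives the orthogonal projection on the solutions by iterating an explicit operator. For honest times one step is enough, and square integrability is not needed (Theorem \ref{honest}).

\noindent In Section 4, we consider all martingales at once. We determine the ``optional stopping time discrepancy'' of Yen and Yor \cite{YY}, exactly for honest times and within a factor $2$ for all $\F_\infty$ measurable times. We then answer the question, raised in \cite{NY}, whether $\F_\rho$ may be replaced by $\sigma(M_\rho)$ in the theorem of Knight and Maisonneuve.

\noindent In Section 5, we use Laguerre polynomials to show that both constants in \eqref{intro} are optimal for each $\eps$, and that the threshold $1/2$ cannot be improved.

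\section{Basic facts about random times and their projections}

A random time is an $\F$ measurable variable $\rho$ with values in $[0,\infty)$. We put $\F_\infty=\bigvee_t\F_t$, and we assume that $\rho$ is $\F_\infty$ measurable only where this is stated. Martingales are c\`adl\`ag, and a uniformly integrable martingale $M$ is identified with its terminal value $X=M_\infty\in L^1(\F_\infty)$. Integrals $\int_0^t$ are taken over $[0,t]$, and increasing processes vanish at $0-$.

The facts below can be found in \cite[Chapters VI and VII]{DM} and \cite[Chapters IV and V]{Jeu}. We shall work with:
\begin{itemize}
\item the optional projections $Z$ of $\one_{\{\rho>t\}}$ and $\widetilde Z$ of $\one_{\{\rho\ge t\}}$;
\item the dual optional projection $A$ of $\one_{\{\rho\le t\}}$, which satisfies $\Delta A=\widetilde Z-Z$;
\item the martingale $\mu_t=\E[A_\infty\mid\F_t]=A_t+Z_t$, which is in $BMO$, so that $A_\infty\in L^2$;
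\item the optional projection of $\one_{\{\rho\neq t\}}$, namely
$$w=1-\Delta A=Z+(1-\widetilde Z).$$
\end{itemize}
The time $\rho$ avoids stopping times, that is $\PP[\rho=T]=0$ for every stopping time $T$, if and only if $w\equiv1$. As in \cite{Nik}, this is called condition $\mathbf{(A)}$.

Two formulae will be used constantly. If $h\ge0$ is optional, then
\begin{equation}\label{dual}
\E[h_\rho]=\E\Big[\int_0^\infty h_s\,dA_s\Big].
\end{equation}
If $Y\ge0$ is a measurable process with optional projection ${}^oY$, and $C$ is an adapted right continuous increasing process, then
\begin{equation}\label{proj}
\E\Big[\int_0^\infty Y_s\,dC_s\Big]=\E\Big[\int_0^\infty {}^oY_s\,dC_s\Big].
\end{equation}
Each $\F_\rho$ measurable variable is of the form $h_\rho$ with $h$ optional, and by \eqref{dual} it determines $h$ up to a $dA\,d\PP$ null set.

An honest time is the end of an optional set; it is $\F_\infty$ measurable. By \cite[Proposition 5.1]{Jeu}, $\rho$ is honest if and only if $\widetilde Z_\rho=1$ a.s. This suggests a way to measure the lack of honesty.

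\begin{defn}
We denote by $\eps(\rho)$ the smallest $\eps\in[0,1]$ such that
$$1-\widetilde Z_\rho\le\eps\,w_\rho\quad\text{a.s.}$$
We put $\beta=2\sqrt{\eps(\rho)(1-\eps(\rho))}$ if $\eps(\rho)\le1/2$, and $\beta=1$ otherwise.
\end{defn}

Thus $\rho$ is honest if and only if $\beta=0$. Under $\mathbf{(A)}$, $\eps(\rho)=\|1-Z_\rho\|_\infty$.

\begin{ex}
Consider a Markov chain in its natural filtration, started at a state to which it returns with probability $r\in(0,1)$. Let $\rho$ be the time of the last visit but one to this state, with $\rho=0$ if there is no return. At each return time, $1-\widetilde Z=1-r$ and $Z=r^2$. Hence $\rho$ is not honest and does not satisfy $\mathbf{(A)}$. We have $\eps(\rho)=(1-r)/(1-r+r^2)$, which is less than $1/2$ when $r>(\sqrt5-1)/2$.
\end{ex}

\section{Solving $\E[M_\infty\mid\F_\rho]=M_\rho$ for an arbitrary random time}

\begin{defn}
For $X=M_\infty\in L^1(\F_\infty)$ we put
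$$DX=\E[X\mid\F_\rho]-M_\rho .$$
We write $\Sol_2$ for the kernel of $D$, that is, the set of uniformly integrable solutions of \eqref{KM}, and $\Sol$ for $\Sol_2\cap L^2$.
\end{defn}

By Doob's inequalities, $D$ is bounded on $L^2$, and $DX_n\to DX$ in probability whenever $X_n\to X$ in $L^1$. In particular $\Sol$ is closed in $L^2(\F_\infty)$. We denote by $\Pi$ the orthogonal projection on $\Sol$.

\subsection{A criterion in $\mathcal H^1$}
We begin with an elementary criterion in terms of brackets. It plays the role of \cite[Theorem 4.5]{Nik} and requires no hypothesis on $\rho$. Recall that $M\in\mathcal H^1$ means $\E[\sup_t|M_t|]<\infty$.

\begin{thm}\label{criterion}
Let $\rho$ be any random time and let $M\in\mathcal H^1$. The following are equivalent:
\begin{enumerate}
\item $M\in\Sol_2$;
\item for every stopping time $T$, with $\nu^{(T)}_t=\PP[\rho<T\mid\F_t]$,
$$\E\Big[\int_{(T,\infty)}d\big[M,\mu+\nu^{(T)}\big]_s\Big]=0 .$$
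\end{enumerate}
\end{thm}

\begin{proof}
If $N$ is a bounded martingale with $N_0=0$, then, using \eqref{dual} and \eqref{proj} for the first identity,
$$\E[N_\rho]=\E\big[[N,\mu]_\infty\big],\qquad
\E[N_\infty\one_{\{\rho<T\}}]=\E\big[[N,\nu^{(T)}]_\infty\big].$$
Both identities extend to $N\in\mathcal H^1$ with $N_0=0$, by density and Fefferman's inequality. Take $N_t=M_t-M_{t\wedge T}$. Since $\E[N_\infty]=0$, and $N_\rho=0$ on $\{\rho<T\}$,
$$\E\big[(M_\infty-M_\rho)\one_{\{\rho\ge T\}}\big]
=-\E[N_\infty\one_{\{\rho<T\}}]-\E[N_\rho]
=-\E\big[[N,\mu+\nu^{(T)}]_\infty\big].$$
The stochastic intervals $[T,\infty)$ generate the optional $\sigma$-field. Hence the events $\{\rho\ge T\}$ form a $\pi$-system which contains $\Omega$ and generates $\F_\rho$, and the equivalence follows.
\end{proof}

\begin{rem}
The single condition $T=0$ is the criterion for \eqref{mean} of \cite[Theorem 3.2]{Nik}.
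\end{rem}

\subsection{A two-sided inequality}
Let $h$ be an optional process with $\E[w_\rho|h_\rho|]<\infty$. By \eqref{proj} and \eqref{dual},
$\E[\int_0^\infty\one_{\{s\ne\rho\}}|h_s|\,dA_s]=\E[w_\rho|h_\rho|]$. We may therefore define
$$Jh=h_\rho-\int_0^\infty h_s\,dA_s
=w_\rho h_\rho-\int_0^\infty\one_{\{s\neq\rho\}}h_s\,dA_s ,$$
and we have
\begin{equation}\label{L1}
\E\big[|Jh|\big]\le2\,\E\big[w_\rho|h_\rho|\big].
\end{equation}
Let $\K$ be the Hilbert space of (classes of) optional processes such that
$$\|h\|_\K^2=\E[w_\rho h_\rho^2]<\infty .$$
Bounded processes are dense in $\K$, and $J$ is well defined on $\K$ by \eqref{L1}.

The first identity of the next lemma is the usual computation behind the theorem of Knight and Maisonneuve; compare \cite[Section 2.3]{NY}.

\begin{lem}
Let $h$ be bounded and optional, and let $X\in L^2(\F_\infty)$. Then
\begin{equation}\label{adj}
\E[h_\rho\,DX]=\E[X\,Jh],
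\end{equation}
and
\begin{equation}\label{energy}
\E[(Jh)^2]=\|h\|_\K^2-2Q(h),\quad\text{where}\quad
Q(h)=\E\Big[h_\rho\int_{(\rho,\infty)}h_s\,dA_s\Big].
\end{equation}
\end{lem}

\begin{proof}
Put $K_t=\int_0^th_s\,dA_s$; it is dominated by a multiple of $A_\infty\in L^2$. The martingale $M$ closed by $X$ is the optional projection of the constant process $X$. Hence
$\E[h_\rho M_\rho]=\E[\int_0^\infty M_s\,dK_s]=\E[XK_\infty]$, which is \eqref{adj}. Next,
\begin{equation}\label{dK2}
d(K^2)_s=h_s(K_s+K_{s-})\,dA_s ,
\end{equation}
so that $\E[K_\infty^2]=\E[h_\rho(2K_\rho-h_\rho\Delta A_\rho)]$ by \eqref{dual}. Inserting this in the expansion of $\E[(h_\rho-K_\infty)^2]$ gives \eqref{energy}.
\end{proof}

\begin{prop}\label{key}
For every random time $\rho$ and every $h\in\K$,
\begin{equation}\label{twosided}
(1-\beta)\|h\|_\K^2\le\E[(Jh)^2]\le(1+\beta)\|h\|_\K^2 .
\end{equation}
\end{prop}

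\begin{proof}
It is enough to treat bounded $h$. Indeed, if bounded processes $h^n$ tend to $h$ in $\K$, then $(Jh^n)$ will be a Cauchy sequence in $L^2$, and its limit is $Jh$ by \eqref{L1}. In view of \eqref{energy} and of $|Q(h)|\le Q(|h|)$, we must prove that
$$2Q(h)\le\beta\|h\|_\K^2\qquad\text{for bounded }h\ge0 .$$
If $\beta=1$, this holds because the left side of \eqref{energy} is nonnegative.

Suppose now that $\eps(\rho)<1/2$, and fix $\eps$ with $\eps(\rho)<\eps<1/2$. With $K$ as above, consider the nonnegative variables
$$u=w_\rho h_\rho,\qquad v=h_\rho\Delta A_\rho,\qquad a=K_{\rho-},\qquad b=K_\infty-K_\rho .$$
We have $h_\rho=u+v$ and $K_\rho=a+v$. Hence
$$\|h\|_\K^2=\E[u^2+uv],\qquad Q(h)=\E[ub+vb].$$
We evaluate $\Gamma=\E[\int_0^\infty w_s\,d(K^2)_s]$ in two ways. By \eqref{dK2} and \eqref{dual},
\begin{equation}\label{G1}
\Gamma=\E[2ua+uv].
\end{equation}
Since $w$ is the optional projection of $\one_{\{\rho\neq t\}}$, \eqref{proj} gives
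\begin{equation}\label{G2}
\Gamma=\E[K_{\rho-}^2+K_\infty^2-K_\rho^2]=\E[a^2]+\E[b^2+2ab+2vb].
\end{equation}
Moreover $Z_\rho\ge(1-\eps)w_\rho$ a.s., so that $Z\ge(1-\eps)w$ holds $dA\,d\PP$ almost everywhere. Using \eqref{proj} once more,
\begin{equation}\label{G3}
\E[a^2]=\E\Big[\int_0^\infty Z_s\,d(K^2)_s\Big]\ge(1-\eps)\Gamma .
\end{equation}

Set
$$x=\frac1{2(1-\eps)},\qquad y=\frac1{2\sqrt{\eps(1-\eps)}} .$$
Then $0<x\le1\le y$ and $(1-\eps)x^2+\eps y^2=x$. We expand the inequality $\E[(u-xa-yb)^2]\ge0$, add $2y\E[vb]$ to both sides, and apply \eqref{G1}, \eqref{G2} and \eqref{G3} in turn:
\begin{align*}
2yQ(h)&\le\E[u^2+xuv]-x\Gamma+x^2\E[a^2]+\E[y^2b^2+2xyab+2yvb]\\
&\le\|h\|_\K^2-x\Gamma+x^2\E[a^2]+y^2\big(\Gamma-\E[a^2]\big)\\
&\le\|h\|_\K^2+\big(-x+(1-\eps)x^2+\eps y^2\big)\Gamma=\|h\|_\K^2 .
\end{align*}
Finally, $1/y\to\beta$ as $\eps\downarrow\eps(\rho)$.
\end{proof}

\begin{rem}
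We have $Q(1)=\E[A_\infty-A_\rho]=\E[1-\widetilde Z_\rho]$. Hence $J$ is an isometry if and only if $\rho$ is honest. For deterministic functions, this kind of isometry is classical in connection with Hardy's inequality and survival analysis; see \cite{KW}.
\end{rem}

\subsection{Construction of the square integrable solutions}
By Proposition \ref{key}, the formula $J_0h=\E[Jh\mid\F_\infty]$ defines an operator $J_0:\K\to L^2(\F_\infty)$ with $\|J_0\|^2\le1+\beta$. Identity \eqref{adj}, valid for all bounded optional $h$, identifies its adjoint:
\begin{equation}\label{Jstar}
DX=w_\rho\,(J_0^*X)_\rho,\qquad X\in L^2(\F_\infty).
\end{equation}
In particular $DX=0$ on $\{w_\rho=0\}$. By continuity in probability, this remains true for $X\in L^1(\F_\infty)$. We agree that $0/0=0$.

\begin{defn}\label{defU}
Let $X=M_\infty\in L^1(\F_\infty)$ be such that $M_\rho\in L^1$, and let $g$ be an optional process with $g_\rho=DX/w_\rho$. We put
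$$UX=X-\E\Big[g_\rho-\int_0^\infty g_s\,dA_s\ \Big|\ \F_\infty\Big],
\qquad \Err(X)=\E\Big[\frac{(DX)^2}{w_\rho}\Big].$$
\end{defn}

The variable $UX$ is well defined and integrable by \eqref{L1}.

\begin{thm}\label{main}
Let $\rho$ be any random time.
\begin{enumerate}
\item $U$ is a self-adjoint contraction of $L^2(\F_\infty)$, whose fixed points are exactly the square integrable solutions of \eqref{KM}. For every $X\in L^2(\F_\infty)$, the solution nearest to $X$ is
\begin{equation}\label{limit}
\Pi X=\lim_{n\to\infty}\tfrac12\big(U^nX+U^{n+1}X\big)\quad\text{in }L^2,
\end{equation}
and
\begin{equation}\label{upper}
\Err(X)\le(1+\beta)\,\|X-\Pi X\|_2^2\le2\,\|X-\Pi X\|_2^2 .
\end{equation}
\item Assume that $\rho$ is $\F_\infty$ measurable and that $\eps(\rho)<1/2$. Then
\begin{equation}\label{lower}
\Err(X)\ge(1-\beta)\,\|X-\Pi X\|_2^2
\qquad\text{and}\qquad\|U^n-\Pi\|\le\beta^n\quad(n\ge1).
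\end{equation}
Moreover, for each $k\in\K$, the equation $\E[M_\infty\mid\F_\rho]-M_\rho=w_\rho k_\rho$ has exactly one solution $M_\infty$ in $\Sol^\perp$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{Jstar}, the process $g$ of Definition \ref{defU} is $J_0^*X$. Therefore
$$\Sol=\ker J_0^*,\qquad\Err(X)=\|J_0^*X\|_\K^2,\qquad U=I-J_0J_0^* .$$
As $J_0^*X=J_0^*(X-\Pi X)$, we obtain \eqref{upper}. Since $0\le J_0J_0^*\le2I$, the operator $U$ is self-adjoint with spectrum in $[-1,1]$, and $\ker(I-U)=\ker J_0^*=\Sol$. The functions $z^n(1+z)/2$ converge boundedly on $[-1,1]$ to the indicator of $\{1\}$. Thus \eqref{limit} follows from the spectral theorem.

(2) Now $\F_\rho\subset\F_\infty$, so $J_0=J$, and $J$ is injective by \eqref{twosided}. In the polar decomposition $J=V(J^*J)^{1/2}$, the operator $V$ is then unitary from $\K$ onto the closure of the range of $J$, which is $\Sol^\perp$. For $h\in\K$ we have $J^*Vh=(J^*J)^{1/2}h$, whence
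\begin{equation}\label{polar}
\Err(Vh)=\E[(Jh)^2],\qquad UVh=V(I-J^*J)h .
\end{equation}
Writing $X-\Pi X=Vh$ and applying \eqref{twosided} gives the first inequality in \eqref{lower}. By \eqref{twosided} again, $\|I-J^*J\|\le\beta$. So $U$ has norm at most $\beta$ on $\Sol^\perp$ and is the identity on $\Sol$, which gives the second inequality. Finally $(J^*J)^{1/2}$ is invertible, so $J^*$ maps $\Sol^\perp$ bijectively onto $\K$. By \eqref{Jstar}, this is the last assertion.
\end{proof}

\begin{rem}\label{rempolar}
The construction of $V$ and the identities \eqref{polar} require only that $\rho$ be $\F_\infty$ measurable and that $J$ be injective.
\end{rem}

\subsection{A closed formula for honest times}
Let $L$ be an honest time; condition $\mathbf{(A)}$ is not assumed. Then $w_L=Z_L$, and $A_\infty=A_L$ because $\E[A_\infty-A_L]=\E[1-\widetilde Z_L]=0$. Note that $M_L\in L^1$ for every $M\in\mathcal H^1$ and for every $M\in\Sol_2$.

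\begin{thm}\label{honest}
Let $L$ be an honest time, and let $M$ be a uniformly integrable martingale with $M_L\in L^1$. Let $g$ be optional with
$$g_L=\frac{\E[M_\infty\mid\F_L]-M_L}{Z_L}.$$
\begin{enumerate}
\item The martingale with terminal value
\begin{equation}\label{closed}
UM_\infty=M_\infty-g_L+\int_0^Lg_s\,dA_s
\end{equation}
belongs to $\Sol_2$, and every element of $\Sol_2$ is of this form.
\item If $M_\infty\in L^2$, then $UM_\infty=\Pi M_\infty$, and
$$\min_{N\in\Sol}\E\big[(M_\infty-N_\infty)^2\big]
=\E\left[\frac{\big(\E[M_\infty\mid\F_L]-M_L\big)^2}{Z_L}\right].$$
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (2) is Theorem \ref{main} with $\beta=0$. Since $J^*J=I$, formula \eqref{Jstar} gives
$$DJh=Z_Lh_L$$
for $h\in\K$. This extends to every optional $h$ with $\E[Z_L|h_L|]<\infty$. Indeed, the truncations $h^n=h\one_{\{|h|\le n\}}$ satisfy $Jh^n\to Jh$ in $L^1$ by \eqref{L1}, so $DJh^n\to DJh$ in probability. Taking $h=g$, we find
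$$DUM_\infty=DM_\infty-Z_Lg_L=0 .$$
Conversely, if $M\in\Sol_2$, we may take $g=0$, and $M_\infty=UM_\infty$.
\end{proof}

\begin{rem}
For the Brownian filtration and under $\mathbf{(A)}$, the $L^2$ decomposition $M_\infty=UM_\infty+Jg$ should be regarded as a reformulation of the solution of \cite{AJKY}.
\end{rem}

\begin{ex}\label{exgamma}
Let $B$ be a Brownian motion with local time $\ell$ at $0$, and let $\gamma$ be its last zero before time $1$. In the filtration of $B$, the process $A$ associated with $\gamma$ is
$$\lambda_t=\sqrt{\frac2\pi}\int_0^{t\wedge1}\frac{d\ell_s}{\sqrt{1-s}},$$
and $\E[B_1^2\mid\F_\gamma]=2(1-\gamma)$; see \cite[Section 4.3]{Nik}. For $M_\infty=B_1^2$ we have $M_\gamma=1-\gamma$, so $g_s=1-s$. The solution of \eqref{KM} nearest to $B_1^2$ is therefore
$$B_1^2-(1-\gamma)+\sqrt{\frac2\pi}\int_0^1\sqrt{1-s}\,d\ell_s ,$$
and the squared distance is $\E[(1-\gamma)^2]=3/8$ by the arc sine law.
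\end{ex}

\section{Two refinements of the theorem of Knight and Maisonneuve}

In this section $\rho$ is $\F_\infty$ measurable. Some such assumption is needed to characterize stopping times, since \eqref{KM} holds for all $M$ when $\rho$ is independent of $\F_\infty$.

\subsection{The largest possible error}
Yen and Yor \cite{YY} proposed to measure how far $\rho$ is from being a stopping time by
$$\delta(\rho)=\sup\big\{\E[(DX)^2]:\ X\in L^2(\F_\infty),\ \E[X^2]\le1\big\}.$$
They asked for estimates of this number for ends of predictable sets satisfying $\mathbf{(A)}$. It turns out to be equal to $1$ for all of them.

\begin{thm}
Let $\rho$ be $\F_\infty$ measurable, and put $q=\|1-\Delta A_\rho\|_\infty$. Then
$$q\le\delta(\rho)\le(1+\beta)\,q\le2q .$$
In particular $\delta(\rho)=q$ for honest times. Moreover, there is a stopping time $T\le\rho$ such that $\PP[T\neq\rho]\le\delta(\rho)$.
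\end{thm}

\begin{proof}
The upper bound follows from $\E[(DX)^2]\le q\,\Err(X)$ and \eqref{upper}.

Write $\delta=\delta(\rho)$. For bounded optional $h$, \eqref{adj} with $X=Jh$ and the Cauchy--Schwarz inequality give $\E[(Jh)^2]\le\delta\,\E[h_\rho^2]$. We apply this to
$h_t=\one_{\{w_t>\delta\}}\one_{\{k\le nt<k+1\}}$, use \eqref{energy}, and sum over $k\ge0$. The result is
$$\E[(w_\rho-\delta)^+]\le2\,\E[A_{\rho+1/n}-A_\rho].$$
The right side tends to $0$ as $n\to\infty$, so $q\le\delta$.

If $q=1$, take $T=0$. If $q<1$, then $A$ has finitely many jumps of size at least $1-q$, and one of them occurs at $\rho$. Let $T$ be the time of the first one. Then $T\le\rho$ and $\PP[\rho=T]=\E[\Delta A_T]\ge1-q\ge1-\delta$.
\end{proof}

The case $\delta(\rho)=0$ is the theorem of \cite{KM}.

\subsection{Conditioning on $M_\rho$ alone}
Nikeghbali and Yor \cite[Section 2.3]{NY} showed that $\F_\rho$ may be replaced by $\sigma(M_\rho,\rho)$ in that theorem, and asked whether $\sigma(M_\rho)$ is enough. The answer is yes, up to intervals on which all martingales are constant. An identity between second moments already suffices.

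\begin{thm}\label{NYthm}
Let $\rho$ be $\F_\infty$ measurable. The following are equivalent:
\begin{enumerate}
\item $\E[M_\infty\mid M_\rho]=M_\rho$ for every bounded martingale $M$;
\item $\E[M_\infty M_\rho]=\E[M_\rho^2]$ for every bounded martingale $M$;
\item there is a stopping time $T$ such that $M_\rho=M_T$ a.s.\ for every uniformly integrable martingale $M$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are clear. Assume (2). By polarization, for bounded martingales $M$ and $N$,
\begin{equation}\label{polarized}
\E[M_\infty N_\rho]+\E[N_\infty M_\rho]=2\,\E[M_\rho N_\rho].
\end{equation}
Taking $N=1$ shows that \eqref{mean} holds for all bounded martingales. Since $\E[M_\rho]=\E[M_\infty A_\infty]$, it follows, as in \cite{NY}, that $A_\infty=1$.

Let $\Theta$ be the bounded operator $M_\infty\mapsto M_\rho$ on $L^2(\F_\infty)$. We first prove that $\Theta^2=\Theta$. Fix $t$, and take bounded $M$ and $N$ such that $M_t=0$ and $N_\infty$ is $\F_t$ measurable. Then $M$ vanishes on $[0,t]$, and $MN=N_\infty M$ is a bounded martingale starting from $0$. By \eqref{mean},
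$$\E[M_\rho N_\rho]=\E[N_\infty M_\rho]=0,$$
and \eqref{polarized} gives $\E[M_\infty N_\rho]=0$ as well. Such variables $M_\infty$ and $N_\infty$ are dense in $L^2(\F_t)^\perp$ and $L^2(\F_t)$ respectively. Hence $\Theta$ preserves both subspaces, and so commutes with $\E[\,\cdot\mid\F_t]$. For every square integrable $M$ this reads
$$\E[M_\rho\mid\F_t]=\Theta(M_t)=M_{t\wedge\rho}.$$
By right continuity, the martingale closed by $M_\rho$ is indistinguishable from $(M_{t\wedge\rho})$. Evaluating at $\rho$, we obtain $\Theta^2=\Theta$.

For $0<r<1$, let $T_r=\inf\{t:A_t\ge r\}$; these are finite stopping times. By \eqref{dual} and a change of variable,
$$\E[M_\rho^2]=\int_0^1\E[M_{T_r}^2]\,dr .$$
The integrand is nondecreasing in $r$ and lies between $0$ and $\E[M_\infty^2]$. Put $T=T_{1/2}$. If $M_\rho=0$, the integrand vanishes on $(0,1)$, so $M_T=0$. If $M_\rho=M_\infty$, it equals $\E[M_\infty^2]$ on $(0,1)$, so $M_T=M_\infty$. Thus $\Theta$ and $\E[\,\cdot\mid\F_T]$ agree on the kernel and on the range of $\Theta$. As $\Theta^2=\Theta$, they agree on $L^2(\F_\infty)$. Doob's weak inequality extends the identity $M_\rho=M_T$ to $L^1(\F_\infty)$.
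\end{proof}

\begin{cor}
Assume that some $(\F_t)$ martingale has a.s.\ no interval of constancy, as when there is an $(\F_t)$ Brownian motion or Poisson process. Then an $\F_\infty$ measurable time satisfies (1) or (2) if and only if it is a stopping time.
\end{cor}

\begin{proof}
Let $N$ be such a martingale. Applying (3) to $N$ stopped at $t$ gives $N_{t\wedge\rho}=N_{t\wedge T}$ a.s.\ for all rational $t$, hence for all $t$. So $N$ is constant between $\rho\wedge T$ and $\rho\vee T$, which forces $\rho=T$ a.s. The converse is Doob's theorem.
\end{proof}

\begin{rem}
The assumption cannot simply be dropped. If $\F_t$ is trivial for $t<1$, then any nonconstant $\F_1$ measurable time with values in $(0,1)$ satisfies (3) with $T=0$, and is not a stopping time.
\end{rem}

\section{Testing the constants with Laguerre polynomials}

\subsection{A family of extremal random times}
The Laguerre polynomials $\mathcal L_n(x)=\sum_{k=0}^n\binom nk(-x)^k/k!$ were used in \cite{Nik} to solve \eqref{mean}. They are orthonormal in $L^2(e^{-x}dx)$ and satisfy
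\begin{equation}\label{lag}
\int_0^x\mathcal L_n(y)\,dy=\mathcal L_n(x)-\mathcal L_{n+1}(x).
\end{equation}

Let $B$, $\gamma$ and $\lambda$ be as in Example \ref{exgamma}, and let $(\mathcal B_t)$ be the completed filtration of $B$. The process $\lambda$ is continuous, and $\mathbf e=\lambda_\gamma=\lambda_\infty$ has the standard exponential law (Az\'ema \cite{Az}; see \cite[Lemma 2.2]{Nik}). Fix $\eps\in(0,1/2]$ and an event $G$ of probability $\eps$, independent of $B$. Define
$$\F_t=\begin{cases}\mathcal B_{(t-1)^+},&t<2,\\ \mathcal B_1\vee\sigma(G),&t\ge2,\end{cases}
\qquad\qquad
\rho=\begin{cases}\exp(-\mathbf e)&\text{on }G,\\ 1+\gamma&\text{on }G^c.\end{cases}$$

\begin{prop}
This time $\rho$ is $\F_\infty$ measurable, satisfies $\mathbf{(A)}$, and has $\eps(\rho)=\eps$. With $X$ ranging over $L^2(\F_\infty)\setminus\Sol$,
$$\inf_X\frac{\Err(X)}{\|X-\Pi X\|_2^2}=1-\beta,\qquad
\sup_X\frac{\Err(X)}{\|X-\Pi X\|_2^2}=1+\beta,$$
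and $\|U^n-\Pi\|=\beta^n$ for all $n\ge1$.
\end{prop}

\begin{proof}
Optional processes are deterministic on $[0,1]$, and on $[1,2)$ they are shifted $(\mathcal B_t)$ optional processes. Since $\exp(-\mathbf e)$ is uniform on $(0,1)$ and $G$ is independent of $B$,
$$A_t=\eps(t\wedge1)+(1-\eps)\lambda_{(t-1)^+}.$$
Hence $w\equiv1$. Also $1-\widetilde Z_t$ equals $\eps t$ for $t\le1$, and $\eps+(1-\eps)(1-\widetilde Z^\gamma_{t-1})$ for $1\le t<2$, where $\widetilde Z^\gamma$ refers to $\gamma$ and $(\mathcal B_t)$. As $\gamma$ is honest, $\eps(\rho)=\eps$.

For $\varphi,\psi\in L^2(e^{-x}dx)$, let $h^{\varphi,\psi}\in\K$ be the process equal to $\varphi(-\log t)$ for $0<t<1$ and to $\psi(\lambda_{t-1})$ for $t\ge1$. Then
\begin{equation}\label{Jex}
Jh^{\varphi,\psi}=\one_G\,\varphi(\mathbf e)+\one_{G^c}\,\psi(\mathbf e)
-\eps\,\E[\varphi(\mathbf e)]-(1-\eps)\int_0^{\mathbf e}\psi(y)\,dy .
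\end{equation}

We check that $J$ is injective. Let $h\in\K$ with $Jh=0$. Then $h_\rho=\int_{[0,2)}h_s\,dA_s$ is $\mathcal B_1$ measurable. On $G$ it equals $\varphi(\mathbf e)$ for some deterministic $\varphi$. Since $G$ is independent of $\mathcal B_1$, we get $h_\rho=\varphi(\mathbf e)$ a.s. Thus $\varphi\in L^2(e^{-x}dx)$ and $h=h^{\varphi,\varphi}$ in $\K$. By \eqref{Jex},
$$\varphi(x)=\eps\,\E[\varphi(\mathbf e)]+(1-\eps)\int_0^x\varphi(y)\,dy\quad\text{a.e.},$$
so $\varphi(x)=c\,e^{(1-\eps)x}$. As $\eps\le1/2$, square integrability forces $c=0$.

Now let $m\ge1$, and put
$$\psi=\frac1{\sqrt m}\sum_{n=1}^m(-1)^n\mathcal L_n,\qquad\Psi(x)=\int_0^x\psi(y)\,dy .$$
By orthonormality and \eqref{lag},
$$\E[\psi(\mathbf e)]=0,\quad\E[\psi(\mathbf e)^2]=1,\quad
\E[\psi(\mathbf e)\Psi(\mathbf e)]=2-\tfrac1m,\quad\E[\Psi(\mathbf e)^2]=4-\tfrac2m .$$
Let $h^\pm$ be the process associated with the pair $\big(\pm\psi/\sqrt\eps,\ \psi/\sqrt{1-\eps}\big)$. Then $\|h^\pm\|_\K^2=2$, and \eqref{Jex} gives
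\begin{align*}
\E[(Jh^\pm)^2]&=2-2\big(1-\eps\pm\sqrt{\eps(1-\eps)}\big)\big(2-\tfrac1m\big)+(1-\eps)\big(4-\tfrac2m\big)\\
&=\Big(1\mp\beta\big(1-\tfrac1{2m}\big)\Big)\|h^\pm\|_\K^2 .
\end{align*}
Letting $m\to\infty$ and using \eqref{twosided}, we see that the spectrum of $J^*J$ has endpoints $1-\beta$ and $1+\beta$. The remaining assertions follow from \eqref{polar} and Remark \ref{rempolar}.
\end{proof}

\begin{rem}
For $\eps=1/2$ we have $\beta=1$. In that case no positive constant can replace $1-\beta$ in \eqref{lower}, and $U^n$ does not converge to $\Pi$ in norm. The condition $\eps(\rho)<1/2$ in Theorem \ref{main} is thus the best possible of its kind.
\end{rem}

\subsection{A Brownian case of equality}
The universal constant $2$ in \eqref{upper} is attained in the Brownian filtration.

\begin{ex}
Let $\overline B$ and $\underline B$ be the running maximum and minimum of $B$, and let $\theta=\inf\{t:\overline B_t-\underline B_t=1\}$. At time $\theta$, the Brownian motion is at one end of its range. Let $\rho<\theta$ be the first time it visited the other end, and take $X=B_\theta$. Since $\underline B_\theta<0<\overline B_\theta$, we have $B_\theta-B_\rho=-\operatorname{sgn}(B_\rho)$. This variable is $\F_\rho$ measurable, so $(DX)^2=1$.

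On the other hand, $(\overline B_t-B_t)^2+(B_t-\underline B_t)^2-2t$ is a martingale. Stopping it at $\theta$ gives $\E[X^2]=\E[\theta]=1/2$. Hence
$$1\le\Err(X)\le2\,\|X-\Pi X\|_2^2\le2\,\E[X^2]=1 .$$
Equality holds throughout, and $\delta(\rho)=2$.
\end{ex}

\end{document}
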